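# A short proof of Wilf's conjecture for $c\le 3m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliahou proved Wilf's conjecture for numerical semigroups whose conductor $c$ is at most three times the multiplicity $m$, using Macaulay's theorem on Hilbert functions. We give a self-contained counting proof of about half a page. It also gives Eliahou's stronger inequality $W_0\ge 0$. The same count shows that Wilf's inequality holds for every numerical semigroup up to the factor $\ln 2$.

## 1. Introduction

A *numerical semigroup* is a submonoid $S$ of $\mathbb N=\{0,1,2,\dots\}$ with finite complement. We exclude the trivial case $S=\mathbb N$ and use the following notation:

- $m$ is the least positive element of $S$, the *multiplicity*;
- $c=\max(\mathbb N\setminus S)+1$ is the *conductor*, so $c\ge m$;
- $P$ is the set of minimal generators, that is, the positive elements of $S$ that are not sums of two positive elements of $S$;
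- $L=\{s\in S: s<c\}$.

Wilf [10] asked whether $|P||L|\ge c$ always holds. Put
$$q=\lceil c/m\rceil,\qquad \rho=qm-c,\qquad R=\{r\in\{0,\dots,m-1\}: c+r\notin P\}.$$
Eliahou [3] introduced the number
$$W_0(S)=|P\cap L|\,|L|-q|R|+\rho,$$
which is a lower bound for $|P||L|-c$, and proved the following theorem.

**Theorem 1 (Eliahou).** *If $c\le 3m$, then $|P||L|\ge c$. Moreover, $W_0(S)\ge0$.*

Zhai [12] proved that, among the numerical semigroups with $|\mathbb N\setminus S|=g$, the proportion satisfying $c\le 3m$ tends to $1$ as $g\to\infty$. By Theorem 1, so does the proportion satisfying Wilf's conjecture.

### Previous work

The case $c\le 2m$ of Wilf's conjecture is due to Kaplan [7]. For $2m<c\le 3m$, Eliahou first reduces to semigroups with no minimal generator in $[c-m,c)$. He then encodes part of the Apéry set in a quotient of a standard graded algebra. Finally, he bounds its Hilbert function by a real-variable form of Macaulay's theorem, which he derives using a binomial inequality of Lovász. To my knowledge this has remained the only proof, and it is the one cited for this case in the 2026 papers [1, 8, 9].

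The conjecture is also known when $|P|\le3$ [5] and when $|P|\ge m/3$ [4]. A recent preprint of Svoray [9] proves it when $|P\cap L|\le 4$, and for all but finitely many numerical semigroups. The bound on the possible exceptions there is too large for enumeration, so that result does not give Theorem 1.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no outside result, no Apéry sets, no commutative algebra and no preliminary reduction. It treats all $c\le 3m$ at once. We write each of $c,\dots,c+m-1$ as a sum of generators in an arbitrary way, and count the elements of $L$ obtained by subtracting generators.

The same count gives the following bound in three more lines.

**Theorem 2.** *Every numerical semigroup $S\ne\mathbb N$ satisfies*
$$|P||L|\ \ge\ m+(c-m)\ln 2\ >\ c\ln 2 .$$

Earlier bounds valid for all $S$ include $|P||L|^2\ge c$ [2] and $|L|\ge 2c/(|P|^2-|P|+2)$ (see [6] and [9, §1]). Svoray's finiteness theorem implies $|P||L|\ge\kappa c$ for some absolute constant $\kappa>0$. I have not seen the explicit bound of Theorem 2 stated before.

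The counting inequality in Step 1 below has a precursor. Zhai [11] studied the down-set formed by the lexicographically least factorizations of the Apéry elements. For those factorizations, completed by copies of $m$, the sum of our inequality (1) over $p\in P$ also follows from Svoray's identity [9, (2.4)] by dropping a nonnegative term. Here we prove (1) directly, for arbitrary factorizations, and observe in Step 2 that it settles the case $c\le3m$ one residue class at a time.

## 2. Proof of Theorem 1

Throughout, $r$ ranges over $0,\dots,m-1$. For $x\in\mathbb N$, let
$$N_r(x)=\left\lceil \frac{x-r}{m}\right\rceil .$$
This is the number of integers in $[0,x)$ congruent to $r$ modulo $m$, so $\sum_r N_r(c)=c$.

For each $r$, choose any expression of $c+r\in S$ as a sum of minimal generators, and give it a weight:
$$c+r=\sum_{p\in P}a_{r,p}\,p\quad(a_{r,p}\in\mathbb N),\qquad\qquad w_r=\sum_{p\in P}a_{r,p}\,N_r(p).$$

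**Step 1.** *For every $p\in P$,*
$$|L|\ \ge\ \sum_r a_{r,p}\,N_r(p).\tag{1}$$

For each integer $u\in[0,p)$, with remainder $r$ modulo $m$, list the numbers
$$c+u-jp\qquad(1\le j\le a_{r,p}).$$
They lie in $S$, because $c+r-jp\in S$ and $u-r\in m\mathbb N$. They are smaller than $c$, because $u<p$. No number is listed twice, because its class modulo $p$ determines $u$, and the number itself then determines $j$. Each remainder $r$ occurs for $N_r(p)$ values of $u$, which proves (1).

**Step 2.** *If $c\le 3m$, then for every $r$,*
$$w_r\ \ge\ N_r(c).\tag{2}$$

Let $\ell=\sum_p a_{r,p}$ be the number of summands of $c+r$.

If $\ell\ge q$, then $w_r\ge \ell\ge q\ge N_r(c)$, because $p\ge m>r$ gives $N_r(p)\ge1$ for all $p\in P$.

Otherwise $\ell\le2$, since $q\le 3$. Then
$$w_r\ \ge\ \sum_p a_{r,p}\,\frac{p-r}{m}\ =\ \frac{c+r-\ell r}{m}\ \ge\ \frac{c-r}{m},$$
and (2) follows because $w_r$ is an integer.

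**Conclusion.** Summing (1) over $p\in P$ and applying (2) gives Wilf's inequality:
$$|P||L|\ \ge\ \sum_r w_r\ \ge\ \sum_r N_r(c)\ =\ c .$$

For $W_0$, sum (1) over $p\in P\cap L$ only. If $r\in R$, then $c+r$ has at least two summands, so each is at most $c+r-m<c$ and lies in $P\cap L$. Hence
$$|P\cap L|\,|L|\ \ge\ \sum_{r\in R}w_r\ \ge\ \sum_{r\in R}N_r(c)\ \ge\ q|R|-\rho. \tag{3}$$
The last inequality holds because the $m$ numbers $q-N_r(c)$ are nonnegative and have sum $qm-c=\rho$. Thus $W_0(S)\ge 0$. ∎

**Example.** Let $S=\langle3,5\rangle$, so that $m=3$, $c=8$ and $L=\{0,3,5,6\}$. Write
$$8=3+5,\qquad 9=3+3+3,\qquad 10=5+5.$$
For $p=3$, Step 1 lists $8\to5$ and $9\to6,3,0$. For $p=5$, it lists $8\to3$, then $10\to5,0$, then $11\to6$. The weights are $(w_0,w_1,w_2)=(3,3,2)$. They equal the numbers $N_r(8)$, and their sum is $8=|P||L|$.

## 3. Consequences for arbitrary conductor

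This section is not needed for Theorem 1. Step 1 and the first inequality in (3) do not use the hypothesis $c\le 3m$, so they hold for every $S$.

**Proof of Theorem 2.** Let $p\in P$ and $k=N_r(p)\ge1$. Then $p\le km+r\le k(m+r)$, so $N_r(p)\ge p/(m+r)$. Hence $w_r\ge (c+r)/(m+r)$, and (1) gives
$$|P||L|\ \ge\ \sum_{r=0}^{m-1}\frac{c+r}{m+r}\ =\ m+(c-m)\sum_{r=0}^{m-1}\frac1{m+r}\ \ge\ m+(c-m)\int_m^{2m}\frac{dt}{t}.$$
The integral equals $\ln 2$, which is less than $1$. ∎

The proof of Theorem 1 also gives two criteria valid for every $q$.

**Proposition 3.** *Let $S\neq\mathbb N$ be a numerical semigroup.*

(a) *Suppose each of $c,\dots,c+m-1$ can be written as a sum of either at most two or at least $q$ minimal generators, with repetitions allowed. Then $|P||L|\ge c$ and $W_0(S)\ge0$.*

(b) *Suppose $(q-1)p<c$ for all $p\in P\cap L$. Then $W_0(S)\ge\rho$.*

*Proof.* (a) Choose such expressions in Section 2. The hypothesis $c\le3m$ was used only to ensure that $\ell\ge q$ or $\ell\le2$.

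(b) For $r\in R$, the summands of $c+r$ lie in $P\cap L$. By hypothesis there must be at least $q$ of them, so $w_r\ge q$. The first inequality in (3) now gives $|P\cap L||L|\ge q|R|$. ∎

Part (b) recovers the "true grading" case of [3, §7.1]. Part (a) explains the threshold $3m$: for $q\le3$, no integer lies strictly between $2$ and $q$.

For $q=4$, sums of three generators can violate (2). Consider Fromentin's example from [3],
$$S=\langle14,22,23\rangle\cup(56+\mathbb N),$$
which has $m=14$, $c=56$, $\rho=0$ and $|L|=13$. The elements $c+r$ with $r\in R$ are as follows.

| $c+r$ | number of summands | $w_r$ |
|---|---|---|
| $56,\,64,\,65$ | 4 | 4 |
| $58,\,59,\,60$ | 3 | 5 |
| $66,\,67,\,68,\,69$ | 3 | 3 |

The weights sum to $39=|P\cap L||L|$, whereas $q|R|=40$. So the count in Step 1 is exact here, and it gives the known value $W_0(S)=-1$.
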